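\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\cP}{\mathcal P}
\newcommand{\bgamma}{\bar\gamma}
\newcommand{\tgamma}{\tilde\gamma}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A Short Proof of Lewis Bowen's Equidistribution Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slide a geodesic segment of length $L$ sideways on a generic closed hyperbolic surface. Lewis Bowen showed, using Ratner's theorems, that its two ends become jointly equidistributed once the distance travelled is large compared with $e^{-L/2}$. We give a short proof that does not use Ratner's theorems. It needs one lemma on a quadratic polynomial and the classical ergodic properties of a single horocycle flow. We also give short deductions of Bowen's counts of closed geodesics and of immersed pants.
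\end{abstract}

\section{Introduction}

Kahn and Markovic proved the surface subgroup conjecture and the Ehrenpreis conjecture by gluing immersed pairs of pants \cite{KM1,KM2}. The same conjectures had earlier led Lewis Bowen \cite{Bow} to count the pants immersed in a fixed surface. His counts rest on one equidistribution theorem, which he derived from Ratner's theory of unipotent flows \cite{Ra3}.

\begin{question}
Does Bowen's theorem have a short proof that starts from the classical ergodic theory of the horocycle flow?
\end{question}

This paper gives such a proof.

\subsection{Equidistribution Results}

Let $S=\Gamma\backslash\Hyp$ be a closed hyperbolic surface, with $\Gamma<PSL_2(\R)=\Isom^+(\Hyp)$, and let $\lambda$ be the Haar probability measure on $T_1(S)$. The commensurator $\Comm(\Gamma)$ consists of those $g\in\Isom(\Hyp)$ for which $[\Gamma:\Gamma\cap g\Gamma g^{-1}]<\infty$.

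Write $G_t$ for the geodesic flow. For $w\in T_1(\Hyp)$, let $w_t$ be the parallel transport of $w$ a distance $t$ to its right, along the geodesic perpendicular to it. Let $\mu_{w,T,L}$ be the distribution of $(w_tG_{-L/2},w_tG_{L/2})$, projected to $T_1(S)\times T_1(S)$, when $t$ is uniform in $[0,Te^{-L/2}]$. The main theorem is \cite[Theorem 1.4]{Bow}.

\begin{thm}\label{thm:equi}
Suppose that every element of $\Comm(\Gamma)$ preserves orientation. For each continuous $f:T_1(S)\times T_1(S)\to\mathbb C$ and each $\epsilon_0>0$ there is $T_0$ such that
\[
|\mu_{w,T,L}(f)-(\lambda\times\lambda)(f)|<\epsilon_0
\]
whenever $T,L>T_0$ and $w\in T_1(\Hyp)$.
\end{thm}

The conclusion is equivalent to the unique ergodicity of a product of two horocycle flows (remark \ref{rmk:converse}). So every proof must establish a case of Ratner's joining theorem \cite{Ra2}. That case is the whole difficulty, and we prove it in full.

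The outline is Ratner's \cite{Ra1,Ra2}, as arranged by Mohammadi and Oh \cite{MO} and by Pan \cite{Pan} in their extensions to infinite volume. One shows that an ergodic joining other than the product has finite fibers, then that a translate of it is invariant under a diagonal element, and finally that this translate is invariant under the opposite horocycle flow. In those proofs the last step has a divergence argument of its own, which shows that two horocycles that are close for most of a long time stay close throughout; see \cite[\S6]{MO} and \cite[\S\S1, 5]{Pan}. In the proof of the general theorem by Margulis and Tomanov \cite{MT}, explained in \cite{Mor}, the corresponding step uses entropy.

The simplification is that all three steps follow from one statement, lemma \ref{lem:shear}. We follow two nearby generic orbits until one of two kinds of drift becomes visible. One kind alone would force the measure to be the product. So the other kind must occur, and this gives at once the finite fibers, the diagonal element and the estimate needed for the last step. No second divergence argument, entropy or classification of subgroups is needed. The device of obtaining invariance from nearby generic points comes from Ratner and from \cite{MT}, and the rescaling by the geodesic flow in the last step is Ratner's.

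Theorem \ref{thm:equi} gives the local equidistribution of closed geodesics \cite[Theorem 1.5]{Bow}. Closed geodesics are oriented and need not be primitive. A point that a segment visits several times is counted once for each visit. We write $\sim$ when a ratio tends to $1$ as $L\to\infty$, and we put $\vol(T_1(S))=2\pi\,\mathrm{area}(S)$.

\begin{thm}\label{thm:angle}
Let $\Gamma$ be as in theorem \ref{thm:equi} and let $A,Z\subset\R$ be nonempty bounded open intervals. Let $\sigma_L$ be oriented geodesic segments in $S$ with $e^{L/2}\length(\sigma_L)\to\infty$. Let $N_L$ be the number of unit vectors based on $\sigma_L$ that point along a closed geodesic with length in $L+Z$ and whose angle to $\sigma_L$ lies in $\pi/2+e^{-L/2}A$. Then
\[
N_L\sim\frac{e^{L/2}\length(\sigma_L)}{\vol(T_1(S))}\,|A|\int_Ze^z\,dz .
\]
\end{thm}

In our deduction one matrix limit replaces the hexagon calculations of \cite{Bow}.

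\subsection{Counting Pants Immersions}

A \emph{pants immersion} is an orientation-preserving local isometry $j:P\to S$, where $P$ is a hyperbolic pair of pants with geodesic boundary. It is taken up to isometry of the domain. A \emph{marking} labels the boundary components $\partial_1,\partial_2,\partial_3$, and their lengths are then called $l_1,l_2,l_3$. Suppose $j|\partial_1$ is the closed geodesic $\gamma$, and let $\bgamma$ be the primitive geodesic that $\gamma$ covers. The \emph{foot} is the image in $\bgamma$ of the point of $\partial_1$ nearest to $\partial_2$.

Fix $\epsilon,r_1,r_2,r_3>0$ and put
\[
\omega=\max\big(e^{(r_3-r_1-r_2)L/4},\ e^{(r_3-r_1-r_2)L/2}\big).
\]
The next result is the marked form of \cite[Theorems 1.7 and 1.8]{Bow}. The quantity called $\sinh(\tilde M)$ there is comparable to $\omega$.

\begin{thm}\label{thm:pants}
Let $\Gamma$ be as in theorem \ref{thm:equi} and suppose $r_3>|r_1-r_2|$. Let $\gamma_L$ be closed geodesics of length $l_1\in r_1L+(-\epsilon,\epsilon)$. Let $I_L\subset\bgamma_L$ be arcs with $|I_L|\,\omega\,e^{r_2L/2}$ bounded away from $0$; the choice $I_L=\bgamma_L$ is allowed. Let $Z_2,Z_3$ be nonempty bounded open intervals. Then the number of marked pants immersions with $j|\partial_1=\gamma_L$, foot in $I_L$, and $l_i\in r_iL+Z_i$ for $i=2,3$ is asymptotic to
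\[
\frac{|I_L|\,e^{(r_2L+r_3L-l_1)/2}}{\vol(T_1(S))}\int_{Z_2\times Z_3}e^{(z_2+z_3)/2}\,dz_2\,dz_3 .
\]
\end{thm}

Let $\cP_L$ be the set of pants immersions that admit a marking with $|l_i-r_iL|<\epsilon$ for all $i$. Let $\cP_L(\gamma)\subset\cP_L$ consist of those having $\gamma$ as a boundary curve. Forgetting the markings gives \cite[Corollary 1.6 and Theorem 1.7]{Bow}.

\begin{cor}\label{cor:pants}
Let $\Gamma$ be as in theorem \ref{thm:equi}, and let $N$ be the number of permutations that fix $(r_1,r_2,r_3)$. Then
\[
|\cP_L|\sim\frac{8(e^{\epsilon/2}-e^{-\epsilon/2})^3}{N\vol(T_1(S))}\,e^{(r_1+r_2+r_3)L/2}.
\]
If $r_3>|r_1-r_2|$ and $\gamma_L$ is as above, then
\[
|\cP_L(\gamma_L)|\sim\frac{4(e^{\epsilon/2}-e^{-\epsilon/2})^2}{n\vol(T_1(S))}\,\length(\bgamma_L)\,e^{(r_2L+r_3L-l_1)/2},
\]
where $n=2$ if $r_2=r_3$ and $n=1$ otherwise.
\end{cor}

Pants with three nearly equal boundary lengths can also be counted by mixing, with no condition on the commensurator \cite{KM2}. We do not revisit the other applications in \cite{Bow}.

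\subsubsection{Organization of Paper}

\begin{itemize}
\item section \ref{sec:notation}: Notation, and the two classical theorems on which the proof rests.
\item sections \ref{sec:unipotent} and \ref{sec:hypercycle}: The complete proof of theorem \ref{thm:equi}.
\item section \ref{sec:angle}: The application to closed geodesics.
\item section \ref{sec:counting}: The application to pants.
\end{itemize}

\section{Notation}\label{sec:notation}

Put $H=PSL_2(\R)$, with identity $e$. The orbit map of the upward unit vector at $i$ identifies $H$ with $T_1(\Hyp)$ and $X=\Gamma\backslash H$ with $T_1(S)$. Let
\[
U_t=\mat1t01,\qquad V_t=\mat10t1,\qquad G_t=\mat{e^{t/2}}00{e^{-t/2}},
\]
\[
B_t=\mat{\cosh(t/2)}{\sinh(t/2)}{\sinh(t/2)}{\cosh(t/2)},\qquad
R_\theta=\mat{\cos(\theta/2)}{\sin(\theta/2)}{-\sin(\theta/2)}{\cos(\theta/2)}.
\]
Then $w_t=wB_t$, and $wR_\theta$ is $w$ rotated by $\theta$. We often use
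\begin{equation}\label{eq:conj}
G_{-s}\mat abcd G_s=\mat a{e^{-s}b}{e^sc}d .
\end{equation}

The following hold for every cocompact lattice $\Gamma<H$.
\begin{itemize}
\item (Furstenberg \cite{Fur}) The only probability measure on $\Gamma\backslash H$ invariant under the flow $U_t$ is Haar measure.
\item (Moore \cite{Moo}) Each single element $U_b$ with $b\neq0$ acts ergodically on $\Gamma\backslash H$ with respect to Haar measure.
\end{itemize}
Beyond these, the proof of theorem \ref{thm:equi} uses only the ergodic theorem, ergodic decomposition, conditional measures, and the theorems of Egorov and Lusin.

\section{Equidistribution Theorems}

\subsection{Unipotent Flows on the Product}\label{sec:unipotent}

Let $\Gamma'<H$ be a second cocompact lattice, and let $\lambda'$ be the Haar probability measure on $X'=\Gamma'\backslash H$. The group $H\times H$ acts on the right on $Y=X\times X'$. A single element $g\in H$ acts on $Y$ as $(g,g)$. Call a probability measure on $Y$ \emph{exceptional} if it is invariant and ergodic for the flow $U_t$ and differs from $\lambda\times\lambda'$. This subsection proves the following case of \cite{Ra2}.

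\begin{thm}\label{thm:joining}
If there is an exceptional measure, then $\Gamma\cap h^{-1}\Gamma'h$ has finite index in $\Gamma$ for some $h\in H$.
\end{thm}

Let $\mu$ be exceptional. By Furstenberg's theorem its marginals are $\lambda$ and $\lambda'$.

\begin{lem}\label{lem:slide}
No element $(e,U_b)$ with $b\ne0$ preserves $\mu$.
\end{lem}

\begin{proof}
Otherwise, for continuous $f$ on $X$ and $f'$ on $X'$,
\[
\int f(x)f'(z)\,d\mu=\int f(x)\,\frac1n\sum_{i=1}^nf'(zU_{ib})\,d\mu\longrightarrow\lambda(f)\lambda'(f'),
\]
since $U_b$ is ergodic for $\lambda'$. This says that $\mu=\lambda\times\lambda'$.
\end{proof}

Call $K\subset Y$ \emph{uniform} if, for each $f\in C(Y)$,
\[
\frac1T\int_0^Tf(yU_t)\,dt\longrightarrow\mu(f)\qquad(T\to\infty)
\]
uniformly in $y\in K$. Apply the ergodic theorem and Egorov's theorem to a countable dense set of functions $f$. This gives compact uniform sets of measure arbitrarily close to $1$.

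\begin{lem}\label{lem:shear}
Let $K$ be uniform. Suppose that $y_n$ and $y_n'=y_n(e,k_n)V_{r_n}$ lie in $K$, where
\[
k_n=\mat{a_n}{b_n}{c_n}{d_n}\to\mat1001,\qquad r_n\to0,\qquad (k_n,r_n)\ne(e,0).
\]
Then:
\begin{enumerate}
\item[(a)] along a subsequence, $r_n\ne0$ and $c_n=O(r_n^2)$;
\item[(b)] $\mu$ is invariant under $(G_\tau,U_bG_\tau)$ for some $\tau\neq0$ and some $b\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q_n(t)=b_n+(a_n-d_n)t-c_nt^2$ and $t'=t/(1-r_nt)$. Multiplying out $U_{-t}k_nU_t$ and $U_{-t}V_{r_n}U_{t'}$ gives
\begin{equation}\label{eq:drift}
y_n'U_{t'}=y_nU_t\,p_n(t),
\end{equation}
where
\[
p_n(t)=\left(e,\mat{a_n-c_nt}{q_n(t)}{c_n}{d_n+c_nt}\right)\mat{1-r_nt}0{r_n}{(1-r_nt)^{-1}}.
\]
For large $n$, let $T_n$ be the first $t>0$ at which
\[
\max\big(|q_n(t)|,\ 2|r_n|t\big)=1 .
\]
Such a time exists. If not, then $r_n=0$ and $q_n$ is constant, so $k_n=U_{b_n}$ with $b_n\ne0$. The element $(e,U_{b_n})$ then commutes with the flow and takes one point of $K$ to another. So it preserves $\mu$, contrary to lemma \ref{lem:slide}.

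Since $r_n$ and the coefficients of $q_n$ tend to $0$, we have $T_n\to\infty$. The polynomials $s\mapsto q_n(sT_n)$ have degree at most $2$ and are bounded by $1$ on $[0,1]$. So their coefficients are bounded, and in particular
\begin{equation}\label{eq:quad}
c_n=O(T_n^{-2}).
\end{equation}
Pass to a subsequence along which these polynomials converge to a polynomial $q$ and $r_nT_n\to\rho$. Then $\max(|q(1)|,2|\rho|)=1$, and uniformly for $s\in[0,1]$,
\[
p_n(sT_n)\longrightarrow p(s):=(e,U_{q(s)})\,G_{2\ln(1-\rho s)} .
\]

We claim that $p(1)$ preserves $\mu$. Let $f\in C(Y)$. For any points $v_n\in K$ and any $\psi\in L^1(0,\infty)$,
\begin{equation}\label{eq:weights}
\int_0^\infty f(v_nU_{sT_n})\,\psi(s)\,ds\longrightarrow\mu(f)\int_0^\infty\psi(s)\,ds .
\end{equation}
Indeed, uniformity gives this for indicators of intervals $[0,c]$, and these span a dense subspace of $L^1$.

Fix a small $\eta>0$. Apply $f$ to both sides of (\ref{eq:drift}) with $t=sT_n$, and average over $s\in[1-\eta,1]$. The variable $t'/T_n=s/(1-r_nT_ns)$ then has a probability density that converges in $L^1$. So the left side tends to $\mu(f)$, by (\ref{eq:weights}). On the right side, replace $p_n(sT_n)$ by $p(1)$. As $f$ is uniformly continuous, the error is arbitrarily small when $\eta$ is small and $n$ is large. After the replacement, the right side tends to $\int f(y\,p(1))\,d\mu(y)$, again by (\ref{eq:weights}). Letting $\eta\to0$ proves the claim.

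If $\rho=0$, then $p(1)=(e,U_{\pm1})$, contrary to lemma \ref{lem:slide}. So $\rho\ne0$, and the claim is (b). Finally, (a) follows from (\ref{eq:quad}) and $r_nT_n\to\rho\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:joining}]
\emph{Step 1: finite fibers.} A compact uniform set meets each fiber $\{x\}\times X'$ in a finite set. Otherwise it would contain distinct points $y_n$ and $y_n(e,k_n)$ with $k_n\to e$, and lemma \ref{lem:shear}(a) would fail, since $r_n=0$.

Let $\mu_x$, for $x\in X$, be the conditional measures of $\mu$ on $X'$. The function $(x,z)\mapsto\mu_x(\{z\})$ is invariant under the flow. By the previous paragraph it is positive on a set of positive measure. By ergodicity it is almost everywhere a positive constant. So for some $m$, almost every $\mu_x$ gives equal mass to the points of an $m$-element set
\[
F(x)=\{\phi_1(x),\dots,\phi_m(x)\}\subset X',
\]
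with $\phi_i$ measurable. If $g\in H$ preserves $\mu$, then $F(xg)=F(x)g$ for almost every $x$.

Let $K$ be a compact uniform set. The set of $x$ with $\{x\}\times F(x)\not\subset K$ has measure at most $m(1-\mu(K))$. So for any $\eta>0$, Lusin's theorem gives a compact $C\subset X$ with $\lambda(C)>1-\eta$ on which the $\phi_i$ are continuous and over which their graphs lie in a uniform set. Uniform continuity on $C$ gives the following.

\begin{itemize}
\item[$(*)$] Suppose $x_n,x_nV_{r_n}\in C$ with $0\ne r_n\to0$, and let $z_n\in F(x_n)$. Then there are $k_n\to e$ with $z_nk_nV_{r_n}\in F(x_nV_{r_n})$, and lemma \ref{lem:shear} applies with $y_n=(x_n,z_n)$.
\end{itemize}

\emph{Step 2: a diagonal element.} If $\eta<1/2$, then $C$ meets $CV_{-1/n}$ for every $n$. By $(*)$ and lemma \ref{lem:shear}(b), $\mu$ is invariant under some $(G_\tau,U_bG_\tau)$ with $\tau\ne0$. Put $c=b/(1-e^\tau)$, so that $U_{-c}U_bG_\tau U_c=G_\tau$. The translate of $\mu$ by $(e,U_c)$ is then exceptional and invariant under $G_{\pm\tau}$. Replace $\mu$ by this translate, take $\tau>0$, and let $F$ and $C$ be given by step 1 for the new measure.

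\emph{Step 3: the opposite horocycle flow.} Fix $r\neq0$ and $\eta>0$. For $x\in X$ put $x_n=xG_{-n\tau}$ and $r_n=re^{-n\tau}$, so that $x_nV_{r_n}=xV_rG_{-n\tau}$. By step 2, for almost every $x$ and all $n$,
\[
F(x_n)=F(x)G_{-n\tau},\qquad F(x_nV_{r_n})=F(xV_r)G_{-n\tau}.
\]
For each $n$, the set of $x$ with $x_n,x_nV_{r_n}\in C$ has measure at least $1-2\eta$. Hence so does the set of $x$ for which this happens infinitely often. Take such an $x$, consider only such $n$, and let $z\in F(x)$. Apply $(*)$ to $z_n=zG_{-n\tau}$ and multiply on the right by $G_{n\tau}$. This gives $k_n\to e$ with
\[
z\,(G_{-n\tau}k_nG_{n\tau})\,V_r\in F(xV_r).
\]
By lemma \ref{lem:shear}(a), $c_n=O(e^{-2n\tau})$ along a subsequence. Along it,
\[
G_{-n\tau}k_nG_{n\tau}=\mat{a_n}{e^{-n\tau}b_n}{e^{n\tau}c_n}{d_n}\longrightarrow e .
\]
The set $F(xV_r)$ is finite, so it contains the limit $zV_r$. Thus $F(x)V_r\subset F(xV_r)$, and both sets have $m$ elements. As $\eta$ was arbitrary, $F(xV_r)=F(x)V_r$ for almost every $x$.

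\emph{Step 4: conclusion.} The elements $U_t$ and $V_r$ generate $H$. So for every $g\in H$ we have $F(xg)=F(x)g$ for almost every $x$. By Fubini's theorem there is an $m$-element set $F_0\subset X'$ with $F(\Gamma g)=F_0g$ for almost every $g\in H$. Given $\gamma\in\Gamma$, choose $g$ so that this holds for both $g$ and $\gamma g$. It follows that $F_0\gamma=F_0$. So the stabilizer in $\Gamma$ of a point $\Gamma'h\in F_0$ has index at most $m$. This stabilizer is $\Gamma\cap h^{-1}\Gamma'h$.
\end{proof}

\subsection{Hypercycle Flows}\label{sec:hypercycle}

\begin{proof}[Proof of theorem \ref{thm:equi}]
The matrix $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ is an orientation-reversing involution in $PGL_2(\R)=\Isom(\Hyp)$, and $JV_sJ=U_s$. Put $\Gamma'=J\Gamma J$. The homeomorphism $\Gamma g\mapsto\Gamma'JgJ$ from $X$ to $X'$ takes $\lambda$ to $\lambda'$ and the flow $V_s$ to the flow $U_s$. If $\Gamma\cap h^{-1}\Gamma'h$ had finite index in $\Gamma$ for some $h\in H$, then $h^{-1}J$ would be an orientation-reversing element of $\Comm(\Gamma)$. So by theorem \ref{thm:joining} there is no exceptional measure. By ergodic decomposition, $\lambda\times\lambda$ is the only probability measure on $X\times X$ invariant under the flow $(U_s,V_s)$.

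Put $\delta=e^{-L/2}$ and consider the one-parameter group
\[
h_L(s)=\big(G_{L/2}B_{2\delta s}G_{-L/2},\ G_{-L/2}B_{2\delta s}G_{L/2}\big).
\]
The measure $\mu_{w,T,L}$ is the average over $s\in[0,T/2]$ along the $h_L$-orbit of $(\Gamma wG_{-L/2},\Gamma wG_{L/2})$. So translating it by $h_L(s)$ changes the integral of $f$ by at most $4|s|\,\|f\|_\infty/T$. By (\ref{eq:conj}), $h_L(s)\to(U_s,V_s)$ as $L\to\infty$.

Now take any sequence of triples $(w,T,L)$ with $T,L\to\infty$. Every weak* limit of the measures $\mu_{w,T,L}$ is invariant under $(U_s,V_s)$, and so equals $\lambda\times\lambda$. Since $X\times X$ is compact, the sequence converges to $\lambda\times\lambda$. This is the theorem.
\end{proof}

\begin{remark}\label{rmk:converse}
Conversely, the conclusion of theorem \ref{thm:equi} implies that the flow $(U_s,V_s)$ is uniquely ergodic. By mixing of the geodesic flow, every $y\in X\times X$ is a limit of points $(\Gamma wG_{-L/2},\Gamma wG_{L/2})$ with $L\to\infty$ and $w$ varying. Take this limit with $T>T_0$ fixed. It shows that the average of $f$ over time $T/2$ along the orbit of $y$ is within $\epsilon_0$ of $(\lambda\times\lambda)(f)$.
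\end{remark}

\subsection{Proof of theorem \ref{thm:angle}}\label{sec:angle}

Put $\delta=e^{-L/2}$ and $\ell=\length(\sigma_L)$. Choose $w\in H$ so that the basepoints of $wB_t$, $0\le t\le\ell$, trace a lift of $\sigma_L$, in the direction that makes the angle from $w$ to $\sigma_L$ equal to $\pi/2$. The vector $\Gamma wB_tR_\theta$ has period $l$ under the geodesic flow exactly when
\[
g(t,\theta,l):=wB_tR_\theta\,G_l\,(wB_tR_\theta)^{-1}\in\Gamma .
\]
Let $E$ be the set of such triples $(t,\theta,l)$. We first count those with $0\le t\le\ell$, $\theta/\delta\in\pm A$ and $l-L\in Z$. The sign is fixed by the convention for angles and does not affect the answer.

For any $s$,
\begin{equation}\label{eq:closing}
(wB_sG_{L/2})^{-1}\,g(s+\delta x,\delta y,L+z)\,(wB_sG_{-L/2})=\Phi_\delta(x,y,z),
\end{equation}
where
\[
\Phi_\delta(x,y,z)=(G_{-L/2}B_{\delta x}R_{\delta y}G_{L/2})\,G_z\,(G_{L/2}R_{-\delta y}B_{-\delta x}G_{-L/2}).
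\]
By (\ref{eq:conj}), this extends smoothly to $\delta=0$, with
\[
\Phi_0(x,y,z)=V_{(x-y)/2}\,G_z\,U_{-(x+y)/2}.
\]
The map $\Phi_0$ is a diffeomorphism from $\R^3$ onto an open subset of $H$. In the coordinates $V_pG_zU_q$, Haar measure is a multiple of $e^z\,dp\,dq\,dz$. The volume of $T_1(\Hyp)$ has density $1$ at the origin in the coordinates $B_xR_yG_z$, and this product agrees to first order with $V_{(x-y)/2}G_zU_{(x+y)/2}$. So the volume is $2e^z\,dp\,dq\,dz$, and $\Phi_0$ pulls it back to $e^z\,dx\,dy\,dz$.

Let $\varphi\in C_c(\R^3)$, and let $D$ be a closed ball containing its support in the interior. For small $\delta\ge0$ the map $\Phi_\delta|_D$ is an embedding. Extend $\varphi\circ(\Phi_\delta|_D)^{-1}$ by zero to a function $\varphi_\delta$ on $H$, and put
\[
f_\delta(\Gamma g_1,\Gamma g_2)=\sum_{\gamma\in\Gamma}\varphi_\delta(g_2^{-1}\gamma g_1).
\]
The $\varphi_\delta$ are supported in a fixed compact set and converge uniformly to $\varphi_0$. So $f_\delta\to f_0$ uniformly. Apply theorem \ref{thm:equi} to $f_0$ with $T=\ell/\delta$ to get $\mu_{w,T,L}(f_\delta)\to(\lambda\times\lambda)(f_0)$. By (\ref{eq:closing}) on the left and unfolding on the right, this reads
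\[
\frac1\ell\sum_{(t,\theta,l)\in E}\int_0^\ell\varphi\Big(\frac{t-s}\delta,\frac\theta\delta,l-L\Big)\,ds\longrightarrow\frac1{\vol(T_1(S))}\int\varphi\,e^z\,dx\,dy\,dz .
\]

Take $\varphi=\chi(x)\psi(y,z)$, where $\chi,\psi\ge0$ and $\chi$ has integral $1$ and support in $[-1,1]$. The integral $\int_0^\ell\chi((t-s)/\delta)\,ds$ is at most $\delta$. It equals $\delta$ for $t\in[\delta,\ell-\delta]$ and vanishes for $t\notin[-\delta,\ell+\delta]$. Apply the limit above to the segment shortened by $\delta$ at both ends, and to the segment lengthened by $\delta$ at both ends. Since $\delta/\ell\to0$, we obtain
\[
\frac\delta\ell\sum_{\substack{(t,\theta,l)\in E\\0\le t\le\ell}}\psi(\theta/\delta,\,l-L)\longrightarrow\frac1{\vol(T_1(S))}\int\psi\,e^z\,dy\,dz .
\]
Approximating the indicator of $(\pm A)\times Z$ from above and below gives the stated formula for the number of triples.

A vector occurs in more than one counted triple only if its least period is at most $|Z|$. There are finitely many closed geodesics that short, and they account for $O(1+\ell)=o(\ell/\delta)$ triples. So the same formula holds for $N_L$. \qed

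\section{Counting}\label{sec:counting}

We write $\asymp$ for equality up to factors bounded independently of $L$. An asymptotic formula that holds for every choice of $\gamma_L$ and $I_L$ holds uniformly in these choices, so it may be summed over them.

\begin{proof}[Proof of theorem \ref{thm:pants}]
Put $\delta=e^{-r_2L/2}$ and $Q=2e^{(r_3L-r_2L-l_1)/2}$, so that $\omega\asymp\sqrt{Q(Q+2)}$. Since $r_2+r_3>r_1$,
\begin{equation}\label{eq:scales}
\delta^2=o(Q),\qquad\delta=o(\omega),\qquad\delta=o(Q/\omega).
\end{equation}
In particular $I_L=\bgamma_L$ satisfies the hypothesis. Cutting $I_L$ into equal pieces, we may assume $|I_L|\asymp\delta/\omega$. Lift $I_L$ to a segment $I$ on a lift $\tgamma$ of $\gamma_L$.

A marked pair of pants is determined by $l_1,l_2,l_3$. By the hexagon formula \cite[\S\S2.4, 3.1]{Bus}, the distance $M$ from $\partial_1$ to $\partial_2$ satisfies
\begin{equation}\label{eq:hexagon}
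\cosh M-1=\frac{\cosh(l_3/2)+\cosh((l_1-l_2)/2)}{\sinh(l_1/2)\sinh(l_2/2)} .
\end{equation}
Lift the shortest arc from $\partial_1$ to $\partial_2$ so that it starts in $I$. Then $\partial_2$ determines an element $h\in\Gamma$ of translation length $l_2$. Its axis and $\tgamma$ lie to the left of each other, and their common perpendicular has length $M$ and starts in $I$. Conversely, let $h$ be such an element, and suppose (\ref{eq:hexagon}) holds for some $l_3>0$. Then $h$ and the translation by $l_1$ along $\tgamma$ are the standard generators for the pair of pants with lengths $l_1,l_2,l_3$. Including the group they generate in $\Gamma$ gives the immersion. So it suffices to count these elements $h$.

Write $l_i=r_iL+z_i$ for $i=2,3$, and put $\xi=(\cosh M-1)/Q$. By (\ref{eq:hexagon}), $\xi$ increases with $z_3$. Since $r_3>|r_1-r_2|$, we have $\xi=e^{(z_3-z_2)/2}+o(1)$, uniformly for bounded $z_2,z_3$. So, up to $o(1)$ at the boundary, the length conditions say that $(\xi,z_2)$ lies in
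\[
\Omega=\{(e^{(z_3-z_2)/2},z_2):z_2\in Z_2,\ z_3\in Z_3\}.
\]

Let $\sigma$ be the ray perpendicular to $\tgamma$, on its left, at the initial point of $I$. Suppose the common perpendicular starts at signed distance $s$ from that point. If $|\sinh M\sinh s|<1$, the axis of $h$ crosses $\sigma$, at a distance $t$ from $\tgamma$ and at an angle that differs from a right angle by $\theta$. With the appropriate sign for $\theta$, the trirectangle formulas \cite[\S2.3]{Bus} give
\[
\sin\theta=\sinh M\sinh s,\qquad\cosh M=\cosh t\cos\theta .
\]
Every crossing with $\cosh t\cos\theta>1$ arises in this way. We are concerned with the range $\xi\asymp1$, $\theta=O(\delta)$. There (\ref{eq:scales}) gives
\[
(\cosh t-1)/Q=\xi+o(1),\qquad\theta=(1+o(1))\,s\sinh t .
\]
So, again up to $o(1)$ at the boundary, we are counting crossings of $\sigma$ in a fixed direction with
\[
\Big(\frac{\cosh t-1}Q,\,z_2\Big)\in\Omega,\qquad0\le\frac\theta{|I|\sinh t}\le1 .
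\]

Fix $\eta>0$, and first replace $\Omega$ by a rectangle $(\xi_0,\xi_1)\times Z$ with $0<\xi_0<\xi_1\le(1+\eta)\xi_0$. Then $t$ ranges over an interval $(t_0,t_1)$ on which $1\le\sinh t/\sinh t_0\le1+\eta$, and $\sinh t_0\asymp\omega$. This interval has length
\[
(1+O(\eta))\,Q(\xi_1-\xi_0)/\sinh t_0 ,
\]
whose ratio to $\delta$ tends to infinity by (\ref{eq:scales}). The ratio $\theta/\delta$ ranges from $0$ to $(1+O(\eta))|I|\sinh t_0/\delta$. Passing to a subsequence, we may assume that $|I|\sinh t_0/\delta$ has a finite positive limit. The count of triples in section \ref{sec:angle}, with $r_2L$ in place of $L$, now gives
\[
(1+O(\eta))\,\frac{|I|\,Q}{\delta^2\vol(T_1(S))}\,(\xi_1-\xi_0)\int_Ze^z\,dz
\]
elements $h$ when $L$ is large. Approximate $\Omega$ from inside and outside by finite unions of such rectangles, and let $\eta\to0$. The required number is then asymptotic to
\[
\frac{|I|\,Q}{\delta^2\vol(T_1(S))}\int_\Omega e^{z_2}\,d\xi\,dz_2 .
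\]
Substituting $d\xi=\frac12e^{(z_3-z_2)/2}\,dz_3$ gives the theorem.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:pants}]
The isometries $\Psi$ of $P$ with $j\circ\Psi=j$ form a finite group. It acts freely because $j$ is an immersion, so its order divides the Euler characteristic $-1$. Hence the six markings of an immersion are distinct. For large $L$, each member of $\cP_L$ therefore has exactly $N$ markings with $|l_i-r_iL|<\epsilon$. If just one of its boundary curves is $\gamma_L$, then exactly $n$ of these markings have $j|\partial_1=\gamma_L$.

Apply theorem \ref{thm:pants} with $I_L=\bgamma_L$ and $Z_2=Z_3=(-\epsilon,\epsilon)$. The integral equals $4(e^{\epsilon/2}-e^{-\epsilon/2})^2$. A marked immersion with a second boundary curve equal to $\gamma_L$ has $l_2=l_1$ or $l_3=l_1$. These form a vanishing proportion, by the same theorem applied to arbitrarily short intervals $Z_i$. Dividing by $n$ gives the formula for $|\cP_L(\gamma_L)|$.

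For $|\cP_L|$, reorder the $r_i$ so that $r_3$ is largest; then $r_3>|r_1-r_2|$. Sum the marked count over $\gamma_L$ and divide by $N$. Huber's prime geodesic theorem \cite[Chapter 9]{Bus} says that the number of primitive oriented closed geodesics of length at most $T$ is asymptotic to $e^T/T$. It gives
\[
\sum_{\gamma:\ |\length(\gamma)-r_1L|<\epsilon}\length(\bgamma)\,e^{-\length(\gamma)/2}\sim2(e^{\epsilon/2}-e^{-\epsilon/2})\,e^{r_1L/2},
\]
and the formula follows.
\end{proof}

\end{document}
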